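\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Gl}{\mathbf{Gl}}
\newcommand{\Desc}{\mathbf{Desc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
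\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\conv}[1]{\rightsquigarrow_{#1}}

\title{Descent and the over-topos at an ultraproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the geometric morphisms of Grothendieck toposes all of whose pullbacks are of effective descent. They are exactly those whose pullbacks all reflect the validity of the intuitionistic formula $p\vee(p\imp(q\vee\neg q))$. No assumption on points is made. We first treat the descent of subobjects and morphisms, which is governed in the same way by the excluded middle. Then we form a locale of convergences for the generic ultraproduct of a Boolean-valued point, which can be presented like the over-topos of Caramello and Osmond, and we use it to embed an arbitrary descent datum in an effective one. Lastly, we compare the criterion with the known sufficient conditions, and show that it is strictly more general.
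\end{abstract}

\section*{Notation}

All toposes are Grothendieck toposes, their pullbacks are bipullbacks, and we work in ZFC.

\begin{itemize}
\item We write $\cO(\cT)$ for the frame of subterminal objects of a topos $\cT$, which we call its \emph{opens}. An open $p$ determines an open subtopos $\cT/p$ and a closed complement. Both are stable under pullback, and the two restriction functors are jointly conservative.

\item Given an accessible left exact functor $\Gamma:\cG_1\to\cG_0$ between toposes, $\Gl(\Gamma)$ is the topos of triples $(S_0,S_1,\alpha:S_0\to\Gamma S_1)$ obtained by Artin gluing \cite{Wraith}. Colimits and finite limits are computed componentwise. The opens are the pairs $(w_0,w_1)$ with $w_0\leq\Gamma w_1$. The open $(0,1)$ defines the open subtopos $\cG_1$, with closed complement $\cG_0$.

\item We fix a geometric morphism $f:\cF\to\cE$. Its pullback to an $\cE$-topos $\cT$ is denoted by $f_\cT:\cF_\cT\to\cT$. We say that $f$ has a property \emph{universally} if every $f_\cT$ has it.

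\item $\Desc(\cT)$ is the category of descent data for $f_\cT$, that is, of objects $D$ of $\cF_\cT$ equipped with an isomorphism $\theta:\pr_1^*D\cong\pr_2^*D$ in $\cF_\cT\times_\cT\cF_\cT$ satisfying the unit and cocycle conditions. The functor $f_\cT^*$ lifts to $c_\cT:\cT\to\Desc(\cT)$. A datum is \emph{effective} if it lies in the essential image of $c_\cT$. The morphism $f_\cT$ is \emph{of descent} if $c_\cT$ is full and faithful, and \emph{of effective descent} if $c_\cT$ is an equivalence.
\end{itemize}

We shall use the following standard facts, which can be found in \cite{JT} and in sections A4.2, C3.1 and C5.1--5.2 of \cite{elephant}.

\begin{itemize}
\item[(F1)] Every topos receives an open surjection from a localic topos, and a surjection from a Boolean localic topos \cite{Barr}.

\item[(F2)] Open surjections are stable under pullback and are of effective descent. The inverse image of an open morphism preserves implication.

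\item[(F3)] A morphism $g:\cY\to\cT$ to a localic topos is open if $g^*:\cO(\cT)\to\cO(\cY)$ has a left adjoint $g_!$ with $g_!(w\wedge g^*p)=g_!w\wedge p$. It is then surjective if and only if $g_!1=1$.

\item[(F4)] The inverse image of a surjection $z$ is comonadic. Thus, writing $\eta$ for the unit of $z^*\dashv z_*$, an arrow $\sigma:z^*S\to z^*S'$ comes from a (unique) arrow $S\to S'$ if and only if $z^*z_*\sigma\circ z^*\eta_S=z^*\eta_{S'}\circ\sigma$.

\item[(F5)] A morphism with a section is of effective descent.
\end{itemize}

\section*{Introduction}

This paper determines along which geometric morphisms the objects of a topos can be descended. Joyal and Tierney \cite{JT} proved that open surjections are of effective descent. The same was later shown for proper surjections \cite{Moerdijk,Vermeulen,MV}, and by Plewe \cite{Plewe} for triquotient maps of locales, which include both the open and the proper surjections of locales. These are sufficient conditions, and each is stable under pullback, which effective descent alone is not. They thus approximate from below the class of morphisms which are \emph{universally} of effective descent. As far as we know, the problem of characterizing this class has remained open, even for maps of locales. We solve it as follows.

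\begin{maintheorem}
A geometric morphism $f:\cF\to\cE$ is universally of effective descent if and only if, for every $\cE$-topos $\cT$ and all opens $p,q$ of $\cT$, the formula
\[ p\vee\big(p\imp(q\vee\neg q)\big) \]
holds in $\cT$ as soon as it holds in $\cF_\cT$ for the inverse images of $p$ and $q$. It suffices to consider localic $\cT$.
\end{maintheorem}

The formula is the axiom $\bd_2$ of bounded depth, familiar from intermediate logics \cite{CZ}. The axioms $\bd_1=p\vee\neg p$ and $\bd_0=\bot$ characterize universal descent and universal surjectivity in the same way.

The closest earlier result concerns topological spaces. Reiterman and Tholen \cite{RT} showed that a continuous map is of effective descent in the category of spaces if and only if it lifts two-step chains of ultrafilter convergence; see \cite{JS} for finite spaces and \cite{CH} for longer chains. We owe to these works the idea that chains of length two should decide the question. Their arguments do not apply to toposes, which may have no points, and whose pullbacks need not have enough points even when the given toposes do. We also borrow the idea of reconstructing a sheaf from its transition maps along convergent ultrafilters. It goes back to Makkai \cite{Makkai}, and was established for toposes with enough points in \cite{Saadia,Hamad,GMT}; see \cite{SY} for its use in studying classes of geometric morphisms.

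What replaces the set of convergent ultrafilters in our proof is a closed sublocale of a product, which can be presented like the \emph{over-topos} of Caramello and Osmond \cite{CO}. For a model $M$ of a geometric theory, they classify the homomorphisms towards $M$ by a site of generalized elements of $M$, in which an element is covered by its antecedents. Their site also makes sense for an $M$ which is not a model, namely the generic ultraproduct of a Boolean-valued point. A homomorphism towards $M$ is then a limit of an ultrafilter, so the over-topos is a point-free space of convergences.\\

In section 1, we introduce the formulas $\bd_n$ and settle the cases $n=0$ and $n=1$.\\

In section 2, we prove that the condition of the theorem is necessary. We also define the transport of a descent datum across a glued topos, and show that the condition forces transports to compose.\\

In section 3, we construct the over-topos at the generic ultraproduct and compute the direct images of ultraproducts from it.\\

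In section 4, we prove that the condition is sufficient. We transport a descent datum at the Boolean points of the over-topos, show that the result is continuous, and obtain an embedding in an effective datum.\\

In section 5, we recover the proper and triquotient descent theorems, and exhibit morphisms which satisfy our criterion but none of the earlier conditions.

\section{Descent of subobjects and morphisms}

\begin{definition}
For opens $p_1,\dots,p_n$ of a topos, we put $\bd_0=0$ and
\[ \bd_n(p_1,\dots,p_n)=p_1\vee\big(p_1\imp\bd_{n-1}(p_2,\dots,p_n)\big). \]
A morphism $g:\cY\to\cT$ \emph{reflects $\bd_n$} if, for all opens $\vec p=(p_1,\dots,p_n)$ of $\cT$, the equality $\bd_n(g^*\vec p)=1$ implies $\bd_n(\vec p)=1$.
\end{definition}

Since $g^*(a\imp b)\leq g^*a\imp g^*b$, an induction gives
\begin{equation}\label{eq:lax}
g^*\bd_n(\vec p)\leq\bd_n(g^*\vec p),
\end{equation}
with equality when $g$ is open. The value $\bd_n(\vec p)$ is unchanged if each $p_k$ is replaced by $p_1\wedge\dots\wedge p_k$, so we may always suppose that $p_1\geq\dots\geq p_n$. We shall also need the expression
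\[ \kappa(p,q,r)=p\vee\big(p\imp(q\vee(q\imp r))\big), \]
for which $\kappa(p,q,0)=\bd_2(p,q)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $f_\cT$ reflects $\bd_n$ for every localic $\cE$-topos $\cT$, then $f$ universally reflects $\bd_n$.
\item[(ii)] If $f$ universally reflects $\bd_{n+1}$, then it universally reflects $\bd_n$.
\item[(iii)] If $f$ universally reflects $\bd_2$, then $\kappa(f_\cT^*p,f_\cT^*q,f_\cT^*r)=1$ implies $\kappa(p,q,r)=1$, for all opens $p,q,r$ of any $\cE$-topos $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose an open surjection $\cT'\to\cT$ with $\cT'$ localic. If the formula holds in $\cF_\cT$, then it holds in $\cF_{\cT'}$ by \eqref{eq:lax}, hence in $\cT'$. It then holds in $\cT$, by the case of equality in \eqref{eq:lax} and surjectivity.

(ii) The topos $\Gl(1_\cT)$ is the product of $\cT$ with the Sierpi\'nski topos, so its pullback along $f$ is $\Gl(1_{\cF_\cT})$. Its opens are the pairs $w_0\leq w_1$. The map $w\mapsto(w,w)$ preserves implication, and $(0,1)\imp(e,e)=(e,e)$. Hence
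\[ \bd_{n+1}\big((0,1),(p_1,p_1),\dots,(p_n,p_n)\big)=(\bd_n(\vec p),1). \]
The same identity holds in $\Gl(1_{\cF_\cT})$, and the claim follows.

(iii) The frame of the closed complement of $r$ is $\{w\mid w\geq r\}$. In this frame, $\bd_2(p\vee r,q\vee r)$ equals $\kappa(p,q,r)$. Apply the hypothesis to this subtopos.
\end{proof}

\begin{proposition}\label{prop:descent}
\begin{enumerate}
\item[(i)] $f$ is universally surjective if and only if it universally reflects $\bd_0$.
\item[(ii)] $f$ is universally of descent if and only if it universally reflects $\bd_1$. In this case, a descent datum which embeds in an effective one is effective.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) To reflect $\bd_0$ means that the codomain is degenerate if the domain is, and this holds for surjections. Conversely, let $R\rightarrowtail S$ be a monomorphism of $\cT$ inverted by $f_\cT^*$. The closed complement of $R$ in $\cT/S$ has a degenerate pullback along $f$. It is therefore degenerate, that is, $R=S$. Being left exact, $f_\cT^*$ is thus conservative.

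(ii) Suppose that $c_\cT$ is full and faithful and that $f_\cT^*p$ is complemented. Its characteristic arrow $1\to1\sqcup1$ is a morphism of descent data, so it comes from $\cT$. Hence $f_\cT^*p=f_\cT^*p'$ for some complemented $p'$, and $p=p'$ by faithfulness.

Conversely, suppose that $f$ universally reflects $\bd_1$. It is universally surjective by (i) and Lemma \ref{lem:basic}(ii). Let $W$ be an open of $\cF_\cT$ which is invariant, in the sense that $\pr_1^*W=\pr_2^*W$. We claim that it comes from $\cT$.

Choose a surjection $y:\cB\to\cF_\cT$ with $\cB$ Boolean. Write $\cB=\cB_0\sqcup\cB_1$, where $y^*W$ equals $1$ on $\cB_0$ and $0$ on $\cB_1$, and let $x_k:\cB_k\to\cT$ be the restrictions of $f_\cT y$. Put $\cT'=\Gl(x_0^*x_{1*})$. This is a $\cT$-topos, with inverse image $S\mapsto(x_0^*S,x_1^*S,x_0^*\eta_S)$.

By invariance, the inverse image of $W$ equals $1$ on $\cB_0\times_\cT\cF_\cT$ and $0$ on $\cB_1\times_\cT\cF_\cT$. So the inverse image of $W$ in $\cF_{\cT'}$ is a complement of $f_{\cT'}^*(0,1)$. By hypothesis, $(0,1)$ then has a complement in $\cT'$. This can only be $(1,0)$, whence $x_0^*x_{1*}0=1$. The open $U=x_{1*}0$ thus satisfies $x_0^*U=1$ and $x_1^*U=0$. Therefore $y^*f_\cT^*U=y^*W$, and $W=f_\cT^*U$.

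Applying the claim to $\cT/S$, we find that every invariant subobject of $f_\cT^*S$ comes from a subobject of $S$. This proves the last assertion. In particular, the graph of a morphism $c_\cT S\to c_\cT S'$ comes from a subobject of $S\times S'$, which is a graph because $f_\cT^*$ is conservative. So $c_\cT$ is full as well as faithful.
\end{proof}

Suppose now that $f$ is universally of descent, and let $D\in\Desc(\cE)$. We say that $D$ is \emph{effective on} $t:\cT\to\cE$ if its inverse image $t^*D\in\Desc(\cT)$ is effective. There is then an object $D_t$ of $\cT$ with an isomorphism $c_\cT D_t\cong t^*D$, and these data are unique up to a unique isomorphism. For any $g:\cT'\to\cT$, the datum $D$ is also effective on $tg$, and we identify $D_{tg}$ with $g^*D_t$.

If $t$ lifts to $s:\cT\to\cF$, then $D$ is effective on $t$ by (F5), and restricting along the corresponding section of $f_\cT$ identifies $D_t$ with $s^*D$. The identifications given by two lifts $s,s'$ differ by $(s,s')^*\theta$.

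\begin{lemma}\label{lem:local}
Let $f$ be universally of descent, $t:\cT\to\cE$ a morphism and $g:\cT'\to\cT$ an open surjection. If $D$ is effective on $tg$, then it is effective on $t$.
\end{lemma}

\begin{proof}
By uniqueness, the two inverse images of $D_{tg}$ in $\cT'\times_\cT\cT'$ are canonically isomorphic, and this isomorphism satisfies the unit and cocycle conditions. By (F2), $D_{tg}\cong g^*S$ for some $S$ in $\cT$.

We thus have an isomorphism between the inverse images of $f_\cT^*S$ and $t^*D$ in $\cF_{\cT'}$. By construction it is a morphism of descent data for the open surjection $\cF_{\cT'}\to\cF_\cT$, so it comes from an isomorphism $f_\cT^*S\cong t^*D$. The latter is compatible with $\theta$, since this is so after pulling back along the surjection $\cF_{\cT'}\times_{\cT'}\cF_{\cT'}\to\cF_\cT\times_\cT\cF_\cT$.
\end{proof}

\section{An interlude on gluing}

Let $q\leq p$ be opens of a topos $\cY$. We write $\cY_0$ and $\cY_{01}$ for the closed complements of $p$ and $q$ respectively, and we put
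\[ \cY_{12}=\cY/p,\qquad \cY_2=\cY/q,\qquad \cY_1=\cY_{01}\cap\cY_{12}. \]
The following lemma is the source of the formula $\bd_2$ in both directions of the theorem.

\begin{lemma}\label{lem:three}
Let $\cY_{02}$ be a subtopos containing $\cY_0$ and $\cY_2$. Let $P$ be an object of $\cY$ with sections $a_{01}$, $a_{12}$, $a_{02}$ over $\cY_{01}$, $\cY_{12}$, $\cY_{02}$ respectively. Suppose that $a_{01}=a_{02}$ on $\cY_0$ and $a_{01}=a_{12}$ on $\cY_1$, and let $r\leq q$ be the equalizer of $a_{12}$ and $a_{02}$ on $\cY_2$. Then $\kappa(p,q,r)=1$.
\end{lemma}

\begin{proof}
For $k=1,2$, let $i$ be the inclusion of $\cY_{0k}$, and let $V_k$ be the pullback of the unit $P\to i_*i^*P$ along the transpose $1\to i_*i^*P$ of $a_{0k}$. Then $i^*V_k\cong1$, and the projection $V_k\to P$ restricts to $a_{0k}$. Put $V=V_1\times_PV_2$. Its restriction to $\cY_0$ is terminal, so its support $v$ satisfies $p\vee v=1$.

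It is therefore enough to prove that $v\wedge p\leq q\vee(q\imp r)$, and we may check this in $\cY/V$. There, $P$ has a global section $a$ which restricts to both $a_{01}$ and $a_{02}$. Let $e\leq p$ be the equalizer of $a$ and $a_{12}$. These sections agree on $\cY_1$, so $p\leq q\vee e$. Moreover $e\wedge q=r$, so $e\leq q\imp r$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $f$ is universally of effective descent, then it universally reflects $\bd_2$.
\end{proposition}

\begin{proof}
Let $q\leq p$ be opens of an $\cE$-topos $\cT$, and use the same letters for their inverse images in any $\cT$-topos. Call an open $w$ of such a topos \emph{adapted} if $p\vee w=1$ and $q\wedge w$ is complemented in $p\wedge w$. Adapted opens are stable under binary meets and inverse images.

For $w$ adapted, define $P_w$ by gluing the two charts $p\times\{0,1\}$ and $w\times\{0,1\}$ over $p\wedge w$, along the involution which exchanges $0$ and $1$ over $q\wedge w$ and fixes them over its complement. If $w'\leq w$ are both adapted, the inclusions of charts give an isomorphism $P_{w'}\cong P_w$. These isomorphisms are transitive and compatible with inverse images.

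Suppose that $\bd_2(p,q)=1$ in $\cF_\cT$. Then the open $w=p\imp(q\vee\neg q)$ of $\cF_\cT$ is adapted. The isomorphisms
\[ \pr_1^*P_w\cong P_{\pr_1^*w\wedge\pr_2^*w}\cong\pr_2^*P_w \]
make $P_w$ a descent datum, so $P_w\cong c_\cT P$ for some $P$ in $\cT$.

Let $\cT_{02}$ be the largest subtopos of $\cT$ in which $p=q$; it contains $\cT_0$ and $\cT_2$. We define three sections of $P_w$:
\begin{itemize}
\item over the preimage of $\cT_{12}$, the element $0$ of the first chart;
\item over the preimage of $\cT_{01}$, where the involution is trivial, the element $0$ of both charts;
\item over the preimage of $\cT_{02}$, where the involution is the exchange, the element $1$ of the first chart and the element $0$ of the second.
\end{itemize}
They are compatible with the isomorphisms $P_{w'}\cong P_w$, so they descend to sections $a_{12}$, $a_{01}$, $a_{02}$ of $P$. Since $f$ is universally surjective, these satisfy the hypotheses of Lemma \ref{lem:three} with $r=0$. Hence $\bd_2(p,q)=1$ in $\cT$.
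\end{proof}

For the rest of this section we suppose that $\cE$ is localic and $f$ is universally of descent, and we fix $D\in\Desc(\cE)$. A morphism $\cG\to\cE$ is determined, up to a unique isomorphism, by a frame homomorphism $\cO(\cE)\to\cO(\cG)$. In particular, being a morphism over $\cE$ is a property, which can be checked on opens.

\begin{definition}
Let $\Gamma:\cG_1\to\cG_0$ be accessible and left exact, and let $x_k:\cG_k\to\cE$ be morphisms. We write $x_0\conv{\Gamma}x_1$ if $x_0^*U\leq\Gamma x_1^*U$ for all $U\in\cO(\cE)$. The frame homomorphism $U\mapsto(x_0^*U,x_1^*U)$ then makes $\Gl(\Gamma)$ an $\cE$-topos. If $D$ is effective on it, the descended object has the form
\[ (D_{x_0},\,D_{x_1},\,\tau:D_{x_0}\to\Gamma D_{x_1}), \]
and we say that $D$ has \emph{transport} $\tau$ along $x_0\conv{\Gamma}x_1$.
\end{definition}

\begin{lemma}\label{lem:functorial}
\begin{enumerate}
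\item[(i)] Suppose that $D$ has transport $\tau$ along $x_0\conv{\Gamma}x_1$. Let $g:\cG_0'\to\cG_0$ be a morphism and $\lambda:g^*\Gamma\to\Gamma'$ a natural transformation, with $\Gamma'$ accessible and left exact. Then $D$ has transport $\lambda\circ g^*\tau$ along $x_0g\conv{\Gamma'}x_1$.
\item[(ii)] Suppose that $D$ is effective on $t:\cZ\to\cE$, and let $z:\cG\to\cZ$ be a morphism. Then $D$ has transport $z^*\eta_{D_t}$ along $tz\conv{z^*z_*}tz$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functors
\[ (S_0,S_1,\alpha)\mapsto(g^*S_0,S_1,\lambda\circ g^*\alpha) \qquad\text{and}\qquad S\mapsto(z^*S,z^*S,z^*\eta_S) \]
preserve colimits and finite limits. They are thus the inverse images of morphisms $\Gl(\Gamma')\to\Gl(\Gamma)$ and $\Gl(z^*z_*)\to\cZ$, which lie over $\cE$. Apply them to the descended objects.
\end{proof}

\begin{proposition}\label{prop:compose}
Suppose that $f$ universally reflects $\bd_2$. If $D$ has transports $\tau_{01}$, $\tau_{12}$, $\tau_{02}$ along
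\[ x_0\conv{\Gamma}x_1,\qquad x_1\conv{\Delta}x_2,\qquad x_0\conv{\Gamma\Delta}x_2 \]
respectively, then $\tau_{02}=\Gamma(\tau_{12})\circ\tau_{01}$.
\end{proposition}

\begin{proof}
Let $\cT$ be the category of triples $(S_0,S_1,S_2)$ equipped with arrows $S_0\to\Gamma S_1$ and $S_1\to\Delta S_2$. It is a topos, obtained by gluing twice, and $U\mapsto(x_0^*U,x_1^*U,x_2^*U)$ makes it an $\cE$-topos. For the opens $p=(0,1,1)$ and $q=(0,0,1)$, we have $\cT_{01}=\Gl(\Gamma)$ and $\cT_{12}=\Gl(\Delta)$. Moreover $\cT_{02}=\Gl(\Gamma\Delta)$ is a subtopos containing $\cT_0$ and $\cT_2$: the inverse image forgets $S_1$, and the direct image sends $(S_0,S_2)$ to $(S_0,\Delta S_2,S_2)$.

Put $A_k=D_{x_k}$, and consider the object
\[ R=(A_0,\ A_1\times\Delta A_2,\ A_2\times A_2) \]
of $\cT$, with structure arrows $(\tau_{01},\tau_{02})$ and $\tau_{12}\times1$. We have morphisms
\[ R|_{\cT_{01}}\to(A_0,A_1,\tau_{01}),\qquad R|_{\cT_{12}}\to(A_1,A_2,\tau_{12}),\qquad R|_{\cT_{02}}\to(A_0,A_2,\tau_{02}). \]
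Their components are the identity on $A_0$ and the first projections, except that the last one uses the second projection $A_2\times A_2\to A_2$.

The three codomains are the objects to which $D$ descends. We thus obtain three sections of the inverse image of $D$ in $\cF_{\cT/R}$, over the preimages of $\cT_{01}$, $\cT_{12}$ and $\cT_{02}$. They satisfy the hypotheses of Lemma \ref{lem:three}. The equalizer occurring there is the inverse image of the subobject $r=(0,0,\delta)$ of $R$, where $\delta$ is the diagonal of $A_2\times A_2$. By that lemma and Lemma \ref{lem:basic}(iii), we have $\kappa(p,q,r)=1$ in $\cT/R$.

It remains to compute this subobject of $R=(R_0,R_1,R_2)$. Let $E_1\subseteq R_1$ be the preimage of $\Delta\delta$, and $E_0\subseteq R_0$ the preimage of $\Gamma E_1$. As $\Gamma$ and $\Delta$ are left exact, $E_0$ is the equalizer of $\Gamma(\tau_{12})\circ\tau_{01}$ and $\tau_{02}$. We find successively
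\[ q\imp r=(E_0,E_1,\delta),\qquad p\imp(q\vee(q\imp r))=(E_0,E_1,R_2),\qquad \kappa(p,q,r)=(E_0,R_1,R_2). \]
Hence $E_0=A_0$, as required.
\end{proof}

\section{The over-topos at the generic ultraproduct}

In this section $\cE$ is localic, $\cB$ is the topos of sheaves on a complete Boolean algebra $\BB$, and $x:\cB\to\cE$ is a morphism.

We denote by $\beta\cB$ the topos of sheaves on $\BB$ for the topology of \emph{finite} joins, and by $j:\cB\to\beta\cB$ the inclusion. Morphisms $u:\cG\to\beta\cB$ correspond to homomorphisms of bounded lattices $u^*:\BB\to\cO(\cG)$, that is, to ultrafilters on $\BB$ with values in $\cG$. We put
\[ \Pi_u=u^*j_*:\cB\to\cG. \]
This functor is accessible and left exact, and $\Pi_ub=u^*b$ for $b\in\BB$. When $\BB$ is a powerset and $\cG=\Set$, it is the usual ultraproduct functor.

We call $M=j_*x^*:\cE\to\beta\cB$ the \emph{generic ultraproduct} of $x$. It is left exact, but it does not in general preserve infinite joins of opens, so it is not a model of the propositional theory classified by $\cE$. The site of \cite{CO} makes sense for it nonetheless.

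\begin{definition}
Let $\int M$ be the poset of pairs $(b,U)\in\BB\times\cO(\cE)$ with $b\leq x^*U$, that is, of generalized elements $b\to M(U)$ with domain in $\BB$. The \emph{antecedent topology} on $\int M$ is generated by the following families on $(b,U)$:
\begin{enumerate}
\item[(a)] the families $(b_k,U)_k$, where $b=\bigvee_kb_k$ is a finite join, possibly empty;
\item[(b)] the families of antecedents $(b\wedge x^*U_i,U_i)_i$, where $U=\bigvee_iU_i$ is an arbitrary join.
\end{enumerate}
The \emph{over-topos at $M$} is the localic topos $\cE[M]$ of sheaves on this site.
\end{definition}

\begin{proposition}\label{prop:universal}
Morphisms $\cG\to\cE[M]$ correspond, naturally in $\cG$, to pairs of morphisms $t:\cG\to\cE$ and $u:\cG\to\beta\cB$ such that $t\conv{\Pi_u}x$. Consequently, $\cE[M]$ is the closed subtopos of $\cE\times\beta\cB$ complementary to the open $\bigvee_UU\times\neg x^*U$.
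\end{proposition}

\begin{proof}
The poset $\int M$ has finite meets, computed componentwise, and the families (a) and (b) are stable under pullback. So morphisms $\cG\to\cE[M]$ correspond to maps $h:\int M\to\cO(\cG)$ which preserve finite meets and send these families to joins.

Given $h$, put $u^*b=h(b,1)$ and $t^*U=h(x^*U,U)$. Both maps preserve finite meets. The first preserves finite joins by (a), and the second preserves all joins by (b). Moreover $t^*U\leq u^*x^*U$, and
\[ h(b,U)=u^*b\wedge t^*U. \]
Conversely, given $(t,u)$, this formula defines a map $h$ which preserves finite meets and sends the families (a) to joins. It sends the families (b) to joins because $t^*U_i\leq u^*x^*U_i$. The two constructions are mutually inverse.

Finally, $u^*$ preserves complements, so the condition $t^*U\leq u^*x^*U$ can be written as $t^*U\wedge u^*\neg x^*U=0$.
\end{proof}

The functors $\Pi_u$ and $t^*x_*$ both have the form considered in the next lemma.

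\begin{lemma}\label{lem:rigid}
Let $\Lambda=g^*h_*$, where $h:\cB\to\mathcal L$ and $g:\cG\to\mathcal L$ are morphisms to a localic topos.
\begin{enumerate}
\item[(i)] There is at most one natural transformation from $\Lambda$ to any left exact functor $\cB\to\cG$.
\item[(ii)] If $\cG$ is localic, then so is $\Gl(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A$ in $\cB$, the object $h_*A$ is covered by arrows $U\to h_*A$ with $U$ open. Each of them factors through $h_*s$, where $s:h^*U\to A$ is its transpose. Hence the monomorphisms $\Lambda s:\Lambda b\to\Lambda A$, for $b\in\BB$ and $s:b\to A$, are jointly epimorphic.

(i) By naturality, a transformation is therefore determined by its components at the opens $b$. These are unique, since their codomains are subterminal.

(ii) Consider an object $(S_0,S_1,\alpha)$. Each $s:b\to S_1$ gives an arrow to it from the open $(0,b)$, and these arrows cover $S_1$. The object $S_0$ is covered by arrows $d\to S_0$, with $d$ open, whose composite with $\alpha$ factors through some $\Lambda s$. Each of them gives an arrow from the open $(d,b)$. So the opens generate.
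\end{proof}

The following theorem is a point-free form of the fact that an element of a reduced product is a continuous family of elements of ultraproducts.

\begin{theorem}\label{thm:direct}
Let $t:\cG\to\cE$ be any morphism, and let $\cZ=\cG\times_\cE\cE[M]$, with projections $\pi:\cZ\to\cG$ and $u:\cZ\to\beta\cB$. Then there is an isomorphism
\[ t^*x_*\cong\pi_*\Pi_u \]
of functors $\cB\to\cG$.
\end{theorem}

\begin{proof}
Let $\cC$ be a small full generating subcategory of $\cG$, closed under finite limits. By Proposition \ref{prop:universal}, $\cZ$ is the topos of sheaves on $\cC\times\BB$ for the topology generated by:
\begin{itemize}
\item the epimorphic families in the first variable;
\item the finite joins in the second variable;
\item the empty family on $(V,b)$, whenever there is an open $U$ of $\cE$ with an arrow $V\to t^*U$ and with $b\wedge x^*U=0$.
\end{itemize}
These families are stable under pullback, so the sheaf condition can be checked on them. The functor $\pi_*$ is restriction to the pairs $(V,1)$. For $A$ in $\cB$, the object $\Pi_uA$ is the sheaf associated with the presheaf $Q(V,b)=A(b)$.

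Let $A^b$ denote the exponential in $\cB$, so that $x_*(A^b)(U)=A(b\wedge x^*U)$, and put
\[ P(V,b)=\Hom_\cG\big(V,\ t^*x_*(A^b)\big). \]
This is a sheaf in $V$. It is a sheaf in $b$, because $A^0=1$, $A^{b\vee c}=A^b\times_{A^{b\wedge c}}A^c$, and $t^*x_*$ is left exact. If $b\wedge x^*U=0$, then $x_*(A^b)$ is terminal over $U$, so $P(V,b)$ is a singleton whenever $V$ maps to $t^*U$. Thus $P$ is an object of $\cZ$, and $\pi_*P=t^*x_*A$.

An element of $A(b)$ is a global element of $x_*(A^b)$, and so gives one of $t^*x_*(A^b)$. This defines a morphism $\varphi:Q\to P$, natural in $A$. It suffices to show that $\varphi$ is locally bijective. Note that, if $V$ maps to $t^*U$, then the single object $(V,b\wedge x^*U)$ covers $(V,b)$, since $(V,b\wedge\neg x^*U)$ is covered by the empty family.

Let $e\in P(V,b)$. After covering $V$, we may suppose that $V$ maps to some $t^*U$ and that $e$ comes from a section $s\in x_*(A^b)(U)=A(b\wedge x^*U)$. The restriction of $e$ to $(V,b\wedge x^*U)$ is then $\varphi(s)$. So $\varphi$ is locally surjective.

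Let $s,s'\in A(b)$ have the same image in $P(V,b)$, and let $U$ be their equalizer as global elements of $x_*(A^b)$. Since $t^*$ preserves equalizers, $V$ maps to $t^*U$. Moreover $s$ and $s'$ agree on $b\wedge x^*U$. So $\varphi$ is locally injective.
\end{proof}

\section{Effective descent over an arbitrary topos}

We suppose in this section that $f$ universally reflects $\bd_2$. By Lemma \ref{lem:basic}(ii) and Proposition \ref{prop:descent}, it universally reflects $\bd_1$, and is universally surjective and of descent.

We first take $\cE$ localic. We fix a datum $D\in\Desc(\cE)$ and a surjection $y:\cB\to\cF$ from a Boolean localic topos, and we put
\[ x=fy,\qquad A=D_x,\qquad M=j_*x^*. \]
Our aim is to embed $D$ in the effective datum $c_\cE(x_*A)$.

\begin{proposition}\label{prop:ultra}
Let $w=(t,u):\cB'\to\cE[M]$ be a morphism with $\cB'$ Boolean and localic. Then $D$ has a transport $\sigma_w:D_t\to\Pi_uA$ along $t\conv{\Pi_u}x$.
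\end{proposition}

\begin{proof}
The topos $\cT=\Gl(\Pi_u)$ is localic by Lemma \ref{lem:rigid}(ii). Its opens are the pairs $(d,b)\in\cO(\cB')\times\BB$ with $d\leq u^*b$. Put $p=(0,1)$. Let $\cY$ be the closed complement of $\neg f_\cT^*p$ in $\cF_\cT$, and $g:\cY\to\cT$ the restriction of $f_\cT$. The open $g^*p$ is dense in $\cY$. We shall prove that $g$ is an open surjection. This is enough by Lemma \ref{lem:local}, since $\cY\to\cE$ lifts to $\cF$.

Let $g_0:\cY_0\to\cB'$ and $g_1:\cY_1\to\cB$ be the restrictions of $g$ over the closed and the open part of $\cT$. For an open $v$ of $\cY$, write $v_0,v_1$ for its restrictions. A frame homomorphism out of a complete Boolean algebra has a left adjoint satisfying the identity in (F3). Let $\exists_0$ and $\exists_1$ be these left adjoints for $g_0^*$ and $g_1^*$.

We claim that $(\exists_0v_0,\exists_1v_1)$ is an open of $\cT$. Put $b=\exists_1v_1$, and consider the open $o=(u^*\neg b,\neg b)$ of $\cT$. The open $v\wedge g^*o$ is disjoint from $g^*p$, so it is $0$ by density. Hence $v_0\wedge g_0^*u^*\neg b=0$. As $u^*b\vee u^*\neg b=1$, we get $v_0\leq g_0^*u^*b$, that is, $\exists_0v_0\leq u^*b$. This proves the claim.

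Order and meets of opens are computed componentwise in both $\cT$ and $\cY$. So $g_!v=(\exists_0v_0,\exists_1v_1)$ defines a left adjoint of $g^*$ satisfying the identity in (F3), and $g$ is open.

Finally, write $g_!1=(d,b)$. We have $\cY_1=\cF_\cB$, so $g_1$ is surjective and $b=1$. Over the open $(\neg d,1)$ of $\cT$, the topos $\cY_0$ is degenerate, which means that $f_\cT^*p\vee\neg f_\cT^*p=1$ there. Since $f$ universally reflects $\bd_1$, the open $p$ is complemented in $(\neg d,1)$. Its complement can only be $(\neg d,0)$, so $\neg d\leq u^*0=0$. Thus $g_!1=1$.
\end{proof}

By Lemma \ref{lem:functorial}(i), the arrows $\sigma_w$ are compatible with morphisms of Boolean localic toposes over $\cE[M]$. The next proposition says that they depend continuously on $w$. It is the only step which needs $\bd_2$ rather than $\bd_1$.

\begin{proposition}\label{prop:continuous}
Let $w=(t,u):\cZ\to\cE[M]$ be any morphism such that $D$ is effective on $t$. There is a unique arrow $\sigma_w:D_t\to\Pi_uA$ such that $z^*\sigma_w=\sigma_{wz}$ for every morphism $z$ to $\cZ$ from a Boolean localic topos. Moreover, $g^*\sigma_w=\sigma_{wg}$ for every $g:\cZ'\to\cZ$.
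\end{proposition}

\begin{proof}
Let $z:\cB'\to\cZ$ be a surjection from a Boolean localic topos, and put $K=z^*z_*$. The datum $D$ has the following transports:
\begin{itemize}
\item $z^*\eta_{D_t}$ along $tz\conv{K}tz$, by Lemma \ref{lem:functorial}(ii);
\item $\sigma_{wz}$ along $tz\conv{z^*\Pi_u}x$, by Proposition \ref{prop:ultra};
\item $z^*\eta_{\Pi_uA}\circ\sigma_{wz}$ along $tz\conv{Kz^*\Pi_u}x$, by Lemma \ref{lem:functorial}(i) applied to $z^*\eta\,\Pi_u:z^*\Pi_u\to Kz^*\Pi_u$.
\end{itemize}
Proposition \ref{prop:compose} gives
\[ z^*\eta_{\Pi_uA}\circ\sigma_{wz}=K(\sigma_{wz})\circ z^*\eta_{D_t}. \]
By (F4), there is a unique $\sigma_w$ with $z^*\sigma_w=\sigma_{wz}$.

Let $z':\cB''\to\cZ$ be any other morphism from a Boolean localic topos. The same argument applies to the surjection $\cB'\sqcup\cB''\to\cZ$. The arrow it produces equals $\sigma_w$, since $z^*$ is faithful, and so $z'^*\sigma_w=\sigma_{wz'}$. The last assertion follows from uniqueness.
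\end{proof}

\begin{proposition}\label{prop:embed}
The datum $D$ embeds in $c_\cE(x_*A)$, and is therefore effective.
\end{proposition}

\begin{proof}
Let $t:\cG\to\cE$ be a morphism on which $D$ is effective. Form $\cZ_t=\cG\times_\cE\cE[M]$, with its projections $\pi$ to $\cG$, $w$ to $\cE[M]$ and $u$ to $\beta\cB$. Let
\[ \lambda_t:\pi^*t^*x_*\to\Pi_u \]
be the transpose of the isomorphism of Theorem \ref{thm:direct}. By that theorem, there is a unique arrow $\tau_t:D_t\to t^*x_*A$ such that
\begin{equation}\label{eq:tau}
\lambda_{t,A}\circ\pi^*\tau_t=\sigma_w.
\end{equation}

A morphism $g:\cG'\to\cG$ induces $\tilde g:\cZ_{tg}\to\cZ_t$. We have $\tilde g^*\lambda_t=\lambda_{tg}$ by Lemma \ref{lem:rigid}(i), and $\tilde g^*\sigma_w=\sigma_{w\tilde g}$ by Proposition \ref{prop:continuous}. The uniqueness in \eqref{eq:tau} thus gives
\[ g^*\tau_t=\tau_{tg}. \]

Now take $t=f$, so that $D_f$ is the underlying object of $D$, and let $g$ be either projection $\cF\times_\cE\cF\to\cF$. Both $\pr_1^*\tau_f$ and $\pr_2^*\tau_f$ are identified with $\tau_{f\pr_1}$, and the two identifications of their domains differ by $\theta$. Hence $\tau_f$ is a morphism of descent data $D\to c_\cE(x_*A)$.

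To see that $\tau_f$ is a monomorphism, it suffices to treat $y^*\tau_f=\tau_x$, as $y$ is surjective. By Proposition \ref{prop:universal}, the pair $(x,j)$ defines a morphism $\cB\to\cE[M]$, hence a section $s$ of $\pi:\cZ_x\to\cB$. Applying $s^*$ to \eqref{eq:tau}, we get
\[ s^*\lambda_{x,A}\circ\tau_x=\sigma_{(x,j)}. \]
The functor $\Pi_j=j^*j_*$ is isomorphic to the identity. The transport along $x\conv{1_\cB}x$ is the identity by Lemma \ref{lem:functorial}(ii), so $\sigma_{(x,j)}$ is invertible by Lemma \ref{lem:functorial}(i). Thus $\tau_x$ is a split monomorphism.

It follows from Proposition \ref{prop:descent}(ii) that $D$ is effective.
\end{proof}

We can now drop all the standing assumptions and prove the main result.

\begin{theorem}\label{thm:main}
For any geometric morphism $f:\cF\to\cE$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $f$ is universally of effective descent;
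\item[(ii)] $f$ universally reflects $\bd_2$;
\item[(iii)] $f_\cT$ reflects $\bd_2$ for every localic $\cE$-topos $\cT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma \ref{lem:basic}(i), and (i) implies (ii) by Proposition \ref{prop:necessary}.

Assume (ii). This condition is stable under pullback, so it suffices to show that $f$ itself is of effective descent. It is universally of descent by Proposition \ref{prop:descent}. Let $D\in\Desc(\cE)$, and choose an open surjection $\cE'\to\cE$ with $\cE'$ localic. Proposition \ref{prop:embed}, applied to $f_{\cE'}$, shows that $D$ is effective on $\cE'$. By Lemma \ref{lem:local}, $D$ is effective.
\end{proof}

\section{The criterion in geometric terms}

The only descent theorem used above is the one for open surjections. The other classical cases follow from a short computation.

\begin{corollary}\label{cor:classical}
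Suppose that, for every localic $\cE$-topos $\cT$, there is a monotone map $\phi:\cO(\cF_\cT)\to\cO(\cT)$ preserving $0$ and $1$ and such that
\[ \phi(f_\cT^*p\vee w)\leq p\vee\phi(w),\qquad p\wedge\phi(w)\leq\phi(f_\cT^*p\wedge w). \]
Then $f$ universally reflects $\bd_n$ for all $n$, and in particular is universally of effective descent.
\end{corollary}

\begin{proof}
The second inequality gives $\phi(f_\cT^*p\imp w)\leq p\imp\phi(w)$. Combining it with the first, we obtain $\phi(\bd_n(f_\cT^*\vec p))\leq\bd_n(\vec p)$ by induction on $n$. As $\phi(1)=1$, the morphism $f_\cT$ reflects $\bd_n$.
\end{proof}

The hypothesis holds for open surjections, with $\phi=(f_\cT)_!$. It holds for proper surjections, with $\phi=(f_\cT)_*$, since their pullbacks are closed surjections \cite{MV}. It also holds for triquotient maps of locales, which are stable under pullback and carry such a $\phi$ by definition \cite{Plewe}.

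To go beyond these classes, we translate $\bd_n$ in terms of closures. Let $1=p_0\geq p_1\geq\dots\geq p_n\geq p_{n+1}=0$ be opens of a locale $T$, and let $T_k$ be the intersection of $p_k$ with the closed complement of $p_{k+1}$. If $C$ is the closed complement of $v$, then the closure of $p\cap C$ is the closed complement of $p\imp v$. By descending induction, the closed complement of $\bd_n(\vec p)$ is therefore
\begin{equation}\label{eq:closure}
T_0\cap\cl\big(T_1\cap\cl(\cdots\cap\cl\,T_n)\big).
\end{equation}
So Theorem \ref{thm:main} asks that a nonempty iterated boundary $T_0\cap\cl(T_1\cap\cl\,T_2)$ should never disappear under pullback along $f$.

In the following statement, posets carry the topology of upward closed sets, and $[n]$ denotes the chain $0<\dots<n$. The condition is the one found in \cite{JS} for descent of finite spaces; here the base change is along arbitrary toposes.

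\begin{proposition}\label{prop:posets}
Let $f:\Sh(P)\to\Sh(Q)$ be induced by a monotone map of finite posets. Then $f$ universally reflects $\bd_n$ if and only if every monotone map $[n]\to Q$ lifts to $P$.
\end{proposition}

\begin{proof}
Pullbacks of finite posets agree with those of the associated locales. Given $[n]\to Q$, put $p_k=\{k,\dots,n\}$. The set \eqref{eq:closure} is nonempty in $[n]$. It is nonempty in $[n]\times_QP$ exactly when the given map lifts. This proves necessity.

Conversely, let $t:T\to Q$ be a map of locales, and suppose that \eqref{eq:closure} is nonempty. Each $T_k$ is the finite union of the sublocales $T_k\cap t^{-1}(a)$ for $a\in Q$. Closure and intersection distribute over finite unions of sublocales. So there are $a_0,\dots,a_n$ in $Q$ such that \eqref{eq:closure} remains nonempty when each $T_k$ is replaced by $T_k'=T_k\cap t^{-1}(a_k)$. In particular $T_k'$ meets the closure of $T_{k+1}'$, whence $a_0\leq\dots\leq a_n$.

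Let $T'$ be the union of the $T_k'$. Its strata for the opens $\vec p$ are the $T_k'$, so $\bd_n(\vec p)\neq1$ in $T'$. These opens define a map $T'\to[n]$. Its composite with $k\mapsto a_k$ agrees with $t$ on each stratum, hence on $T'$. By hypothesis, the inclusion $T'\to T$ thus factors through $T\times_QP$. By \eqref{eq:lax}, the formula cannot hold in $T\times_QP$.
\end{proof}

\begin{corollary}
There are morphisms which are universally of effective descent but are not composites of open surjections, proper surjections and triquotient maps. There are also morphisms which are universally of descent but not universally of effective descent.
\end{corollary}

\begin{proof}
Let $P_n$ be the disjoint union of the subchains of $[n+1]$ with $n+1$ elements. By Proposition \ref{prop:posets}, the map $P_n\to[n+1]$ universally reflects $\bd_n$ but not $\bd_{n+1}$. The morphisms which universally reflect $\bd_3$ are closed under composition, and include those of Corollary \ref{cor:classical}. So $n=2$ gives the first assertion, and $n=1$ gives the second.
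\end{proof}

\begin{remarks}
\begin{enumerate}
\item[(a)] The word ``universally'' cannot be removed from Theorem \ref{thm:main}(i). Consider the map $\{0<1\}\sqcup\{1<2\}\to[2]$. A descent datum for it is a pair of composable functions, so the map is of effective descent. Its pullback to $\{0<2\}$ is the map from two discrete points to the Sierpi\'nski space, which is not even of descent.
\item[(b)] Our theorem concerns the descent of objects of toposes. We make no claim about the descent of locales or toposes lying over $\cE$.
\end{enumerate}
\end{remarks}

\end{document}
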